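# Transcripts for Quantum Unforgeability, with Near-Optimal Reductions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Superposition queries leave no list of queried messages, so quantum unforgeability has been defined indirectly: by counting forgeries (BZ), by blinding the oracle (BU), or by bounding overlaps (qGEU and qGSU). We show that BU is equivalent to the existence of such a list. It consists of $q$ classical messages that follow the measurement statistics of the $q$ queries and contain every forged message, except with negligible probability. This holds for deterministic, randomised and quantum primitives. We then determine the cost of deriving BZ from BU. Agarwal, Reimann and Song recently obtained a loss of $O(q^3)$ for deterministic primitives and asked for the optimal loss. We achieve $O(q\log^2 q)$ and show that $\Omega(q)$ is unavoidable. With $T$ runs of the adversary our loss is $O(q^2/T+q\log^2q)$, and the term $q^2/T$ is necessary for black-box reductions without rewinding. Finally, we find the exact overlap thresholds for selective unforgeability, which correct a reported separation between deterministic and randomised schemes.

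## 1 Introduction

A quantum adversary may be limited to classical queries, or it may be able to query a primitive in superposition. The second model admits new attacks [11], and it also removes the object on which classical unforgeability rests. Classically, one records the queried messages and calls a valid tag on any other message a forgery. A superposition query can involve every message, and recording it disturbs the attack.

### 1.1 Different notions of quantum unforgeability

Boneh and Zhandry [4,5] require that $q$ queries never yield $q+1$ valid pairs (BZ, also called plus-one unforgeability). Alagic *et al.* [2] withhold the tags of a random set of messages and require that none of them can be forged (BU). They show that BZ does not imply BU. Their proof of the converse was withdrawn, leaving an implication only for $\Omega(q^2)$ forgeries.

Doosti *et al.* [8] call a message new if its overlap with every query is at most $1-\mu$. This gives an existential notion ($\mu$-qGEU) and a selective notion ($\mu$-qGSU). They state that 1-qGEU is equivalent to BU. Their argument uses a theorem of [2] about adversaries that avoid a fixed set of messages, although a 1-qGEU adversary can avoid a different set in each run. They also state that, for a range of $\mu<1$, randomised schemes can be $\mu$-qGSU and deterministic ones cannot.

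The closest work to ours is by Agarwal, Reimann and Song [1], who prove that BU implies BZ for deterministic keyed functions. They introduce *Poisson smoothing* of query histories, and characterise BU through oracles punctured at a single message. We use both ideas. Their reduction loses a factor $O(q^3)$ in success probability, and they leave the optimal loss open.

| Reduction from BU to BZ | Primitives | Loss | Queries |
|---|---|---|---|
| [1] | deterministic | $O(q^3)$ | $3q+1$ |
| This paper, one run | deterministic, randomised, quantum | $O(q^2)$ | $2q+1$ |
| This paper, $q+1$ runs | deterministic, randomised, quantum | $O(q\log^2q)$ | $(q+1)(2q+1)$ |

*Table 1. The second row is optimal for one black-box run. The third is optimal up to $\log^2q$ among all reductions.*

### 1.2 Our contributions

**Existential unforgeability.** Theorem 1 shows that BU, 1-qGEU and our transcript notion coincide. They are also equivalent to a condition that makes sense at every overlap: no message is forged more often than it is queried. For deterministic primitives, the equivalence of BU and 1-qGEU can also be derived from [1] with a quadratic loss. Our loss is linear.

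**Plus-one unforgeability.** Theorems 2 and 3 answer the question of [1] up to a factor $\log^2q$. There are two new ingredients in the upper bound. Suitable random phases make blinding damp all query histories equally. A coherent form of smoothing then discards most runs, but the few that survive suffice, so the reduction gains from trying again.

**Selective unforgeability.** Theorem 4 shows that a 1-qGSU primitive can be forged with probability $\min\{1,q(1-\mu)\}$ and no more, up to negligible terms. For freshly prepared queries the threshold is $1-\mu^q$. Randomisation affects neither value.

## 2 Preliminaries

We write $\lambda$ for the security parameter and $x_+=\max\{x,0\}$. Results of [8] are numbered as in its March 2021 version.

### 2.1 Oracles for classical and quantum primitives

A primitive consists of a setup algorithm that samples a key $k$, an evaluation oracle and a verification algorithm. Its message set $\mathcal M$ satisfies $2\le|\mathcal M|\le2^{\mathrm{poly}(\lambda)}$. Let $P_m$ project the message part of a query onto $|m\rangle$, so that $\sum_mP_m=1$.

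For a *classical* primitive the oracle is $|m,y\rangle\mapsto|m,y\oplus f_k(m;R)\rangle$, with fresh coins $R$ in each query. For a *quantum* primitive it is any key-dependent channel on the query register. Tags are then quantum states, and verification is a measurement of the tag that depends on $k$ and $m$. A public key and further stateless oracles may be given to the adversary, provided they are given in every game.

An adversary makes $q\ge1$ evaluation queries. It outputs a set $L$ of $\ell$ distinct messages, each with a tag. We write $S\subseteq L$ for the messages whose tags are accepted.

### 2.2 Formal definitions of BU and BZ

**Definition 1 (BZ [4]).** A primitive is BZ if $\Pr[S=L]$ is negligible for every quantum polynomial-time (QPT) adversary with $\ell=q+1$.

We count distinct messages. For randomised primitives this is the weak form of BZ, matching the weak forms of BU and qGEU.

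**Definition 2 (BU [2]).** The adversary chooses a rate $\epsilon$, and each message is put in a set $B$ independently with probability $\epsilon$. The blinded oracle evaluates messages outside $B$. On messages in $B$ it only flips a flag qubit. The adversary wins if it outputs an accepted tag on a message of $B$. A primitive is BU if every QPT adversary wins with negligible probability.

For quantum primitives, we let the blinded oracle measure membership in $B$, report the result, and evaluate only outside $B$. In both cases, a caller that gives up on seeing the flag has applied $1-\sum_{m\in B}P_m$ followed by the ordinary oracle.

### 2.3 Weighted runs

Fix the key and possibly some coins. Purify everything else, including verification. Measurement outcomes are kept in a record that is extended but never altered. For $z\in\mathbb C^{\mathcal M}$ with all $|z_m|\le1$, put $D(z)=\sum_mz_mP_m$. Inserting $D(z)$ before each query gives the final vector

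$$v(z)=U_qD(z)U_{q-1}\cdots U_1D(z)U_0|0\rangle=\sum_{|\alpha|=q}z^\alpha v_\alpha .$$

Here the isometry $U_i$ begins with the $i$-th oracle call, and $\alpha$ ranges over multisets of $q$ messages. The actual run ends in $v(\mathbf1)$. Let $v^{(m)}(z)$ be $v(z)$ with $z_m$ replaced by $0$.

Let $\Lambda_L$ project onto output set $L$, and $\Gamma_S$ onto accepted set $S$. Put $\Lambda^m=\sum_{L\ni m}\Lambda_L$ and $\Pi_m=\sum_{S\ni m}\Gamma_S$. These projectors commute. Following the zero-touch mass of [1], define

$$\Delta(z)=\sum_m\|\Pi_mv^{(m)}(z)\|^2 .$$

The next lemma is a form of the quantum union bound [10,13]; see also [3].

**Lemma 1.** Let $P$ be a projector and $C_1,\dots,C_q$ contractions. Let $\psi_1=\phi_1$, $\psi_{i+1}=C_i\psi_i$ and $\phi_{i+1}=C_i(1-P)\phi_i$. Then $\|\psi_{q+1}-\phi_{q+1}\|^2\le\sum_{i=1}^q\|P\psi_i\|^2$.

*Proof.* The vector $\psi_i-(1-P)\phi_i$ is the orthogonal sum of $P\psi_i$ and $(1-P)(\psi_i-\phi_i)$. So step $i$ adds at most $\|P\psi_i\|^2$ to the squared distance. ∎

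### 2.4 Poisson smoothing

For $0\le r<1$, the Poisson kernel $\pi_r(w)=(1-r^2)/|w-r|^2$ is a probability density with respect to the uniform measure on the unit circle. Its moments are $\mathbb E\,w^j=r^{|j|}$ for $j\in\mathbb Z$. We write $z\sim\pi_r$ for independent coordinates with this density, and $\bar z^S=\prod_{m\in S}\bar z_m$. In $\mathbb E_{r,z}$, the radius $r$ is uniform on $[0,1)$ and $z\sim\pi_r$.

The case $d=1$ of the following lemma is due to [1].

**Lemma 2.** If $S\subseteq\mathcal M$ has size $q+d$ with $d\ge1$, then

$$v(\mathbf1)=2\sum_{m\in S}\mathbb E_{r,z}\big[r^{d-1}\bar z^S\,v^{(m)}(z)\big].$$

*Proof.* Fix $\alpha$, and let $Z\ge1$ count the $m\in S$ with $\alpha_m=0$. The entries of $\alpha-1_S$ sum to $-d$, and its negative entries sum to $-Z$. Hence $\|\alpha-1_S\|_1=2Z-d$ and $\mathbb E_z[\bar z^Sz^\alpha]=r^{2Z-d}$. The coefficient of $v_\alpha$ on the right is $2Z\int_0^1r^{2Z-1}dr=1$. ∎

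We analyse our reductions with ideal random phases. Supplementary Material B implements them efficiently, with an additive error of $2^{-\lambda}$ that we omit.

## 3 Transcript Unforgeability

### 3.1 Motivation

For a random function, the database of a compressed oracle [14] can serve as a record of the queries. A general scheme has no such database. We therefore ask only that a list of messages with the correct statistics can be placed on the same probability space as the undisturbed attack. Nobody has to compute this list.

### 3.2 Framework and formal definitions

Let $\sigma$ consist of the key and the classical coins of the adversary and the oracle. For fixed $\sigma$, let $\psi_i$ be the state before query $i$, and put

$$W_m=\sum_{i=1}^q\|P_m\psi_i\|^2,\qquad p_m=\Pr[m\in S\mid\sigma].$$

Thus $\sum_mW_m=q$. Measuring a uniformly chosen query would give $m$ with probability $W_m/q$.

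**Definition 3 (Transcript unforgeability).** A *transcript* is a tuple of messages $(M_1,\dots,M_q)$, jointly distributed with $(\sigma,S)$, such that $\Pr[M_j=m\mid\sigma]=W_m/q$ for all $j$ and $m$. Its *error* is $\Pr[S\not\subseteq\{M_1,\dots,M_q\}]$. A primitive is *transcript unforgeable* if every QPT adversary has a transcript with negligible error.

For classical adversaries this is the usual unforgeability under chosen-message attack.

The games of [8] are judged run by run. The *overlap* of a query with $m$ is the probability that measuring it would give $m$, conditioned on $\sigma$ and on the adversary's measurement outcomes so far.

**Definition 4 ([8]).** Let $0<\mu\le1$ and $\ell=1$. The adversary wins the $\mu$-existential game if its tag on $m$ is accepted and every query had overlap at most $1-\mu$ with $m$. In the $\mu$-selective game it must also announce $m$ before its first query. A primitive is $\mu$-qGEU if QPT adversaries win the first game with negligible probability. It is $\mu$-qGSU if they win the second with probability at most $P_{ov}(q,\mu)+\mathrm{negl}(\lambda)$, where $P_{ov}(q,\mu)=1-\mu^q$ is the value that [8] assigns to classical primitives.

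Fix $\sigma$ and $m$. Let $G_i$ project onto the records in which the first $i$ queries have overlap at most $1-\mu$ with $m$. It commutes with all later operations. Insert $G_i$ before query $i$ and apply Lemma 1 with $P=P_m$. Each term of the sum is at most $1-\mu$, so

$$\|\Pi_mG_qv(\mathbf1)\|\le\sqrt{q(1-\mu)}+\|\Pi_mv^{(m)}(\mathbf1)\|.\tag{1}$$

### 3.3 Hierarchy and relationship to other definitions

**Theorem 1.** For every classical or quantum primitive, the following are equivalent.

1. It is BU.
2. It is 1-qGEU.
3. For every QPT adversary, $\mathbb E_\sigma\sum_m(p_m-W_m)_+$ is negligible.
4. It is transcript unforgeable.

More precisely, every adversary yields two BU adversaries that run it once and make $q+\ell$ queries. If they win with probabilities $\eta_0$ and $\eta_1$, then there is a transcript with error at most

$$4e(q+1)(4q+\ell)\,\eta_1+2\sqrt{e\ell(4q+\ell)\,\eta_0}.$$

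For $\ell=1$, the adversary wins the 1-existential game with probability at most $e(4q+1)\eta_0$.

We first relate blinding to puncturing at one message. Let $b_x=0$ for $x\in B$ and $b_x=1$ otherwise. Averaging over $B$ damps $v_\alpha$ according to the number of *distinct* messages in $\alpha$, which can create cancellations. Additional phases make the damping uniform. Products of vectors below are coordinatewise.

**Lemma 3.** Let $0<\epsilon<1$ and $\rho=(1-\epsilon)/(1+\epsilon)$. Let the $\zeta_x$ be independent phases with density $(\pi_\rho-\epsilon)/(1-\epsilon)$. Then for all $m$ and $z$,

$$\mathbb E_{B,\zeta}\big[v(z\zeta b)\mid m\in B\big]=\rho^q\,v^{(m)}(z).$$

*Proof.* The minimum of $\pi_\rho$ is $(1-\rho)/(1+\rho)=\epsilon$, so the density is valid. For $j\ge1$ we have $\mathbb E(\zeta_xb_x)^j=\int w^j(\pi_\rho(w)-\epsilon)\,dw=\rho^j$. Conditioning on $m\in B$ removes the terms with $\alpha_m>0$. Every other term is multiplied by $\rho^{|\alpha|}=\rho^q$. ∎

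**Lemma 4.** Let $z=\mathbf1$, or let $z$ be drawn as in $\mathbb E_{r,z}$. There is a BU adversary with $q+\ell$ queries that wins with probability at least $\mathbb E\Delta(z)/(e(4q+\ell))$.

*Proof.* Take $\epsilon=1/(4q+\ell)$ and sample $z$ and $\zeta$. Run the given adversary, applying $D(z\zeta)$ before each query and giving up if the flag is raised. The surviving vector is $v(z\zeta b)$. Then query each message of $L$ to learn $L\cap B$, and output a uniformly chosen member with its tag.

Put $K_L=|L\cap B|$. For fixed $\sigma$ and $z$, the winning probability is

$$\sum_L\sum_{m\in L}\epsilon\;\mathbb E\left[\frac{\|\Lambda_L\Pi_mv(z\zeta b)\|^2}{K_L}\;\middle|\;m\in B\right].$$

Cauchy–Schwarz gives $\mathbb E[\|X\|^2/K]\ge\|\mathbb EX\|^2/\mathbb EK$, and $\mathbb E[K_L\mid m\in B]=1+(\ell-1)\epsilon$. By Lemma 3, the probability is at least

$$\frac{\epsilon\rho^{2q}}{1+(\ell-1)\epsilon}\,\Delta(z)\ \ge\ \epsilon(1-\epsilon)^{4q+\ell-1}\Delta(z)\ \ge\ \frac{\epsilon}{e}\,\Delta(z).\qquad∎$$

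*Proof of Theorem 1.* Let $\eta_0$ and $\eta_1$ be the winning probabilities in Lemma 4 for $z=\mathbf1$ and for random $z$, respectively.

*(1 ⇒ 2).* Put $\mu=1$ in (1), square, and sum over $m$. The adversary wins with probability at most $\mathbb E_\sigma\Delta(\mathbf1)\le e(4q+1)\eta_0$.

*(1 ⇒ 3).* Lemma 1 gives $\sqrt{p_m}\le\sqrt{W_m}+\|\Pi_mv^{(m)}(\mathbf1)\|$. Hence $(p_m-W_m)_+\le2\sqrt{p_m}\,\|\Pi_mv^{(m)}(\mathbf1)\|$. Since $\sum_mp_m\le\ell$, Cauchy–Schwarz yields

$$\mathbb E_\sigma\sum_m(p_m-W_m)_+\le2\sqrt{\ell\,\mathbb E_\sigma\Delta(\mathbf1)}\le2\sqrt{e\ell(4q+\ell)\eta_0}.\tag{2}$$

*(1 ⇒ 4).* For $|S|=q+d>q$, apply $\Gamma_S$ to Lemma 2. Cauchy–Schwarz gives

$$\|\Gamma_Sv(\mathbf1)\|^2\le\frac{4(q+d)}{2d-1}\sum_{m\in S}\mathbb E_{r,z}\|\Gamma_Sv^{(m)}(z)\|^2 .$$

As $(q+d)/(2d-1)\le q+1$, summing over $S$ shows that

$$\Pr[|S|>q]\le4(q+1)\,\mathbb E\Delta(z)\le4e(q+1)(4q+\ell)\eta_1.\tag{3}$$

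Now fix $\sigma$. If $|S|>q$, put $S'=\emptyset$. Otherwise form $S'$ by keeping each $m\in S$ independently with probability $\min\{1,W_m/p_m\}$. Then $p'_m:=\Pr[m\in S']\le W_m$, and

$$\Pr[S'\ne S]\le\Pr[|S|>q]+\sum_m(p_m-W_m)_+ .$$

Add to $S'$ a further $q-|S'|$ independent samples from the distribution $(W_m-p'_m)/(q-\mathbb E|S'|)$. If the denominator is zero, then $|S'|=q$ almost surely and no samples are needed. The resulting list has length $q$, and the expected multiplicity of $m$ in it is $W_m$. A uniform shuffle of the list is therefore a transcript. Its error is at most the sum of the bounds (2) and (3).

*(2, 3 or 4 ⇒ 1).* Suppose a BU adversary wins with probability $\eta$. This probability has degree at most $2q+1$ in the bits $b_x$, so $B$ can be defined by a $(2q+1)$-wise independent hash function. We choose this function and a uniform dummy message $m_0$ as part of our coins.

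We simulate each blinded query with one ordinary query. For a classical primitive, controlled on the message being in $B$, we flip the flag and swap the query with $|m_0\rangle|+\cdots+\rangle$. We then call the oracle, swap back and uncompute the control. The dummy state is fixed by the oracle for all coins, so the simulation is perfect. For a quantum primitive, we measure membership in $B$ and, if needed, make a query on $m_0$ whose answer we discard.

The output is independent of $m_0$. So with probability at least $\eta/2$ it is an accepted tag on a message of $B\setminus\{m_0\}$. Such a message has zero overlap with every query and has $W_m=0$. Hence the 1-existential winning probability, the sum in item 3 and the error of every transcript are all at least $\eta/2$. ∎

A transcript has only $q$ entries, so each condition of Theorem 1 implies BZ.

## 4 Possibility and Impossibility Results

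### 4.1 Plus-one unforgeability with near-optimal loss

Throughout Sections 4.1 and 4.2, $\ell=q+1$. Inequality (3) already gives a loss of at most $55\ell^2$ with one run.

Repeating that reduction need not help, since it cannot tell which of its candidate tags is valid. We instead perform the average in Lemma 2 coherently, as a linear combination of unitaries [6]. This tells us which runs to discard.

**Construction 1.** Given a BZ adversary $\mathcal A$, set $\epsilon=1/(4\ell)$ and repeat the following at most $T$ times.

1. Prepare a seed register in uniform superposition. The seed encodes a uniform $r$, phases $z\sim\pi_r$, and phases $\zeta$ as in Lemma 3.
2. Run $\mathcal A$. Before each query apply $D(z\zeta)$, controlled on the seed. Abandon the run if the flag is raised.
3. When $\mathcal A$ outputs $L$, apply the phase $\bar z^L$ to the seed. Test whether the seed is in the uniform superposition, and abandon the run if it is not.
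4. Query each message of $L$. If one is blinded, output it with its tag and stop.

**Theorem 2.** Let $\mathcal A$ win the BZ game against a classical or quantum primitive with probability $\delta$. Construction 1 makes at most $T(2q+1)$ queries and wins the BU game with a probability $\eta$ satisfying

$$\delta\le\Big(\frac{55\,\ell^2}{T}+6\,\ell\ln^2(30\ell)\Big)\eta .$$

Fix the key and purify all coins. Given $B$, the runs are independent, and the vector that survives step 3 is

$$\xi_B=\mathbb E_{r,z,\zeta}\sum_L\bar z^L\Lambda_L\,v(z\zeta b).$$

The following lemma, proved in Supplementary Material A, shows that few runs survive with a blinded output.

**Lemma 5.** For every $B$,

$$\sum_{m\notin B}\|\Lambda^m\xi_{B\cup\{m\}}\|^2\le s:=\tfrac1{16}\ln^2(30\ell).$$

*Proof of Theorem 2.* It suffices to prove the bound for each key. With $K_L=|L\cap B|$, put

$$a(B)=\sum_{L:K_L\ge1}\|\Lambda_L\xi_B\|^2,\qquad g(B)=\sum_{L:K_L\ge1}\|\Gamma_L\xi_B\|^2 .$$

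A run stops the loop with probability $a(B)$. It stops the loop with a valid forgery with probability at least $g(B)$. Since $(1-a)^T\le1/(1+Ta)$,

$$\eta\ge\mathbb E_B\Big[g(B)\sum_{t=0}^{T-1}(1-a(B))^t\Big]\ge\mathbb E_B\,\frac{g(B)}{a(B)+1/T}.\tag{4}$$

Fix $L$. Lemma 3, followed by Lemma 2 with $d=1$, gives

$$\mathbb E_B[K_L\Gamma_L\xi_B]=\epsilon\rho^q\sum_{m\in L}\mathbb E_{r,z}\big[\bar z^L\Gamma_Lv^{(m)}(z)\big]=\frac{\epsilon\rho^q}{2}\,\Gamma_Lv(\mathbf1).$$

By Cauchy–Schwarz,

$$\frac{\epsilon^2\rho^{2q}}4\|\Gamma_Lv(\mathbf1)\|^2\le\mathbb E_B\Big[\frac{1_{K_L\ge1}\|\Gamma_L\xi_B\|^2}{a(B)+1/T}\Big]\cdot\mathbb E_B\big[K_L^2\,(a(B)+1/T)\big].\tag{5}$$

We bound the last factor. The variable $K_L$ is binomial with mean $1/4$, so $\mathbb EK_L^2\le5/16$ and $\mathbb E(K_L+1)^2\le29/16$. Also $a(B)\le\sum_{m\in B}\|\Lambda^m\xi_B\|^2$. Adding a new message to $B$ multiplies the probability of $B$ by $\epsilon/(1-\epsilon)$ and raises $K_L$ by at most one. Therefore Lemma 5 gives

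$$\mathbb E_B[K_L^2a(B)]\le\frac{\epsilon}{1-\epsilon}\,\mathbb E_B\Big[(K_L+1)^2\sum_{m\notin B}\|\Lambda^m\xi_{B\cup\{m\}}\|^2\Big]\le\frac2{7\ell}\cdot\frac{29}{16}\,s .$$

Sum (5) over $L$ and use (4). Since $\rho^{2q}\ge(1-\epsilon)^{4q}\ge1/e$,

$$\delta\le64e\,\ell^2\Big(\frac5{16T}+\frac{29s}{56\ell}\Big)\eta\le\Big(\frac{55\ell^2}T+6\ell\ln^2(30\ell)\Big)\eta.\qquad∎$$

### 4.2 Lower bounds on the loss

A *$T$-run relay* is a BU adversary that may start up to $T$ copies of a BZ adversary and interleave them freely. It receives and returns their query registers and reads their classical outputs. It cannot rewind them or access their private registers. It may make any number of oracle queries.

Construction 1 is such a relay. Its guarantee holds key by key, so it applies even to adversaries that depend on the key. Part (b) below concerns black-box reductions with this property.

**Theorem 3.** Let $N=2^n\ge\ell$. Consider the MAC whose key is a uniformly random function $f:\{1,\dots,\ell\}\to\{0,1\}^n$ and whose tag on $m$ is $f(m)$.

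(a) Every adversary, with any number of queries, wins the BU game with probability at most $1/N$. An efficient $q$-query adversary wins the BZ game with probability at least $\ell/(2N)$.

(b) There is a key-dependent $q$-query adversary that wins the BZ game with certainty, and with which every $T$-run relay wins the BU game with probability at most $T(1/\ell+1/\sqrt N)^2+1/N$.

*Proof.* (a) The view of a BU adversary is independent of $f|_B$, which gives the first claim.

For the second we use oracle interrogation [7,4]. Prepare the uniform superposition of all $y\in(\{0,1\}^n)^\ell$ with at least one zero block. Phase queries on the $q$ positions other than the first zero block multiply $|y\rangle$ by $(-1)^{\sum_jy_j\cdot f(j)}$. Measuring in the Hadamard basis then returns all of $f$ with probability $1-(1-1/N)^\ell\ge\ell/(2N)$.

(b) The adversary prepares

$$\frac1{\sqrt\ell}\sum_{j=1}^\ell|j\rangle\bigotimes_{x\ne j}|x,0\rangle,$$

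keeps the first register, and submits the other $q$ registers as its queries. It then tests whether its state is $\ell^{-1/2}\sum_j|j\rangle\bigotimes_{x\ne j}|x,f(x)\rangle$. If so, it outputs the true tags of all $\ell$ messages. Otherwise it outputs zero tags. With the true oracle the test always passes.

Fix $B\neq\emptyset$ and $m\in B$. Consider a dummy experiment in which every copy skips its test and outputs zero tags. Nothing in it depends on $f|_B$, so the relay wins it with probability at most $1/N$.

Let $Q$ be the projector of a test. A failed test acts on the remaining registers as $\tau\mapsto\mathrm{Tr}_{\rm copy}[(1-Q)\tau]$, and a skipped test acts as $\tau\mapsto\mathrm{Tr}_{\rm copy}[\tau]$. The second map minus the first is completely positive. Hence, while no test has passed, the unnormalised real state is dominated by the dummy state. It follows that the relay wins with no passed test with probability at most $1/N$. It also follows that a given copy is the first to pass with probability at most the probability that its test would pass in the dummy experiment.

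When that copy finishes in the dummy experiment, a purification of the state has the form $\sum_j|j\rangle\Psi_j$. Here $\|\Psi_j\|^2\le1/\ell$, because the relay never touches the first register. The accepted vector is a sum of $\ell$ terms, one for each $j$, each with a prefactor $\ell^{-1/2}$.

The term $j=m$ has norm at most $1/\ell$. Every other term projects an answer register onto $|f(m)\rangle$, which is uniform and independent of $\Psi_j$. Its mean squared norm is thus at most $1/(\ell^2N)$. By Minkowski's inequality, the test passes with probability at most $(1/\ell+1/\sqrt N)^2$. Summing over the copies proves the claim. ∎

So every reduction loses at least $\ell/2$. Letting $N$ grow in (b), a $T$-run relay also loses at least $\ell^2/T$. Theorem 2 matches this up to a constant for $T\le\ell/\ln^2(30\ell)$, and up to $O(\log^2\ell)$ for every $T$.

### 4.3 Selectively unforgeable schemes

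The game of [8] lets the adversary keep an entangled register, while its attack on deterministic schemes uses states of known description. We treat both cases. A query is *fresh* if it is prepared, possibly with new ancillas, from the adversary's classical information alone.

Let $P$ project onto the announced challenge. For a quantum primitive, the challenge may here be any efficiently preparable pure state. Given $\mathcal A$, let $\mathcal A^\circ$ measure $\{P,1-P\}$ before each query and give up on outcome $P$. All queries of $\mathcal A^\circ$ are orthogonal to the challenge.

**Theorem 4.** Let $\mathcal A$ win the $\mu$-selective game with probability $\delta$, and let $\mathcal A^\circ$ win the 1-selective game with probability $\gamma$.

(a) $\sqrt\delta\le\sqrt{q(1-\mu)}+\sqrt\gamma$.

(b) If all queries are fresh, then $\sqrt\delta\le\sqrt{1-\mu^q}+\sqrt\gamma$.

(c) Suppose honest tags are accepted except with negligible probability. Then, up to negligible terms, some adversary achieves $\delta\ge\min\{1,q(1-\mu)\}$, and one with fresh queries achieves $\delta\ge1-\mu^q$.

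*Proof.* (a) The proof of (1) uses only that $P$ is a projector. Average (1) over $\sigma$ and the challenge, using Minkowski's inequality.

(b) We refine Lemma 1, again keeping only records that satisfy the overlap condition. Before query $i$, the runs of $\mathcal A$ and $\mathcal A^\circ$ have the forms $\sum_h|h\rangle\psi_h\otimes\chi_h$ and $\sum_h|h\rangle\phi_h\otimes\chi_h$. Here $h$ is the record, $\chi_h$ is the fresh state, and $w_h=\|P\chi_h\|^2\le1-\mu$.

For the analysis, multiply $\phi_h$ at this point by $t_h=\mu/(1-w_h)\le1$. Since records are never altered, such factors can only lower the success probability of the second run. After applying $1-P$ to that run, the squared distance in block $h$ is

$$w_h\|\psi_h\|^2+(1-w_h)\|\psi_h-t_h\phi_h\|^2\le(1-\mu)\|\psi_h\|^2+\mu\|\psi_h-\phi_h\|^2 .$$

The inequality is convexity, applied to $\psi_h-t_h\phi_h=(1-t_h)\psi_h+t_h(\psi_h-\phi_h)$. So the total squared distances satisfy $d_1=0$ and $d_{i+1}\le1-\mu+\mu d_i$. Hence $d_{q+1}\le1-\mu^q$, and we conclude as in (a).

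(c) Announce $m$, fix $m'\ne m$, and put $w=\min\{1-\mu,1/q\}$. Prepare a control register in the state $\sqrt{1-qw}\,|0\rangle+\sqrt w\sum_{i=1}^q|i\rangle$. In query $i$, submit $m$ if the control is $i$, and $m'$ otherwise. Every query has overlap $w$. Measuring the control at the end locates an honest tag on $m$ with probability $qw$.

For fresh queries, use $q$ copies of $\sqrt{1-\mu}\,|m\rangle|1\rangle+\sqrt\mu\,|m'\rangle|0\rangle$ and measure the ancillas at the end. ∎

**Corollary 1.** Against fresh queries, every 1-qGSU primitive is $\mu$-qGSU for all $\mu$. The same holds against unrestricted queries if $P_{ov}$ is replaced by $\min\{1,q(1-\mu)\}$. Neither threshold can be lowered.

Quantum-secure PRFs are BU [2], hence 1-qGEU and 1-qGSU. Corollary 1 thus covers these deterministic MACs, and the separation stated in [8] holds in neither query model.

- With fresh queries, the impossibility result for deterministic schemes (Theorem 9 of [8]) is false if such PRFs exist. Its attack uses two queries of overlaps $0$ and $1-\mu$, and claims success $(1-\mu)(1+4\mu^2)$. Against a PRF, Lemma 1 limits the success to $1-\mu+\mathrm{negl}(\lambda)$. The emulator [12] used in that attack reflects about its sample states, which requires further copies of the oracle's answers.
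- With unrestricted queries, two queries exceed $1-\mu^2$ by $\min\{\mu^2,(1-\mu)^2\}$ against *every* correct primitive. This includes the randomised construction, so Theorem 10 of [8] is false in this model.

Doosti *et al.* also ask whether selective security for small $\mu$ implies existential security for larger $\mu$. With the thresholds of Corollary 1, it does not. Take a PRF MAC on $\lambda$-bit messages and add a random message $m^*$ to the key. Append $m^*$ to each tag, and accept every tag on $m^*$. A challenge announced in advance equals $m^*$ with negligible probability, so the scheme remains 1-qGSU and Corollary 1 applies. Yet one classical query reveals $m^*$ and breaks $\mu$-qGEU for every $\mu$.

## 5 Conclusion and future directions

Blind unforgeability says that forgeries are confined to a classical transcript with the statistics of the quantum queries. Table 2 collects the quantitative results.

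| Quantity | Upper bound | Lower bound |
|---|---|---|
| Loss from BU to BZ | $O(q\log^2q)$ | $(q+1)/2$ |
| The same, for $T$-run relays | $O(q^2/T+q\log^2q)$ | $\Omega(q^2/T+q)$ |
| Selective success, unrestricted queries | $\min\{1,q(1-\mu)\}$ | the same |
| Selective success, fresh queries | $1-\mu^q$ | the same |

*Table 2. The last two rows are for correct 1-qGSU primitives, up to negligible terms.*

Several questions remain. We do not know whether the factor $\log^2q$ is necessary. Our transcripts are shuffled, and it is open whether $M_i$ can always be given the distribution of the $i$-th query. For randomised primitives, we have not treated the strong form of BZ, which counts distinct tags on the same message. For quantum primitives, our existential results assume a fixed orthonormal basis of messages.

## References

1. M. Agarwal, C. S. Reimann, F. Song. Blind unforgeability implies plus-one unforgeability. arXiv:2610.00517, 2026.
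2. G. Alagic, C. Majenz, A. Russell, F. Song. Quantum-access-secure message authentication via blind-unforgeability. EUROCRYPT 2020; corrected version arXiv:1803.03761.
3. A. Ambainis, M. Hamburg, D. Unruh. Quantum security proofs using semi-classical oracles. CRYPTO 2019.
4. D. Boneh, M. Zhandry. Quantum-secure message authentication codes. EUROCRYPT 2013.
5. D. Boneh, M. Zhandry. Secure signatures and chosen ciphertext security in a quantum computing world. CRYPTO 2013.
6. A. M. Childs, N. Wiebe. Hamiltonian simulation using linear combinations of unitary operations. Quantum Inf. Comput. 12, 2012.
7. W. van Dam. Quantum oracle interrogation: getting all information for almost half the price. FOCS 1998.
8. M. Doosti, M. Delavar, E. Kashefi, M. Arapinis. A unified framework for quantum unforgeability. arXiv:2103.13994, 2021.
9. M. Zhandry. Secure identity-based encryption in the quantum random oracle model. CRYPTO 2012.
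10. J. Gao. Quantum union bounds for sequential projective measurements. arXiv:1410.5688, 2014.
11. M. Kaplan, G. Leurent, A. Leverrier, M. Naya-Plasencia. Breaking symmetric cryptosystems using quantum period finding. CRYPTO 2016.
12. I. Marvian, S. Lloyd. Universal quantum emulator. arXiv:1606.02734, 2016.
13. R. O'Donnell, R. Venkateswaran. The quantum union bound made easy. arXiv:2103.07827, 2021.
14. M. Zhandry. How to record quantum queries, and applications to quantum indifferentiability. CRYPTO 2019.

## Supplementary Materials

### A Proof of Lemma 5

Fix $B$, $\zeta$ and $r$. Put $u(z)=v(z\zeta b)$, and let $u^{(m)}(z)$ be $u(z)$ with $z_m$ replaced by $0$. Define

$$c_m(z)=\sum_{L\ni m}\bar z^{L\setminus\{m\}}\Lambda_Lu^{(m)}(z),$$

which does not depend on $z_m$. Since $\mathbb E\bar z_m=r$, for $m\notin B$ we have

$$\Lambda^m\xi_{B\cup\{m\}}=\mathbb E_\zeta\int_0^1r\;\mathbb E_{z\sim\pi_r}[c_m(z)]\,dr.\tag{6}$$

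We bound $X=\big(\sum_m\|\mathbb E_zc_m(z)\|^2\big)^{1/2}$ in two ways.

*First bound.* Let $\psi_i$ be the vector before query $i$ in the run $u(z)$, and put $W'_m=\sum_i\|P_m\psi_i\|^2$. By Lemma 1,

$$\|c_m(z)\|=\|\Lambda^mu^{(m)}(z)\|\le\|\Lambda^mu(z)\|+\sqrt{W'_m}.$$

We have $\sum_m\|\Lambda^mu(z)\|^2\le\ell$ and $\sum_mW'_m\le q$. Minkowski's inequality gives $X\le\sqrt\ell+\sqrt q\le2\sqrt\ell$.

*Second bound.* Let $F(z)=\sum_L\bar z^L\Lambda_Lu(z)$. When all $|z_x|=1$, we have $\|F(z)\|=\|u(z)\|\le1$. As a function of $z_m$ on the unit circle, $F$ equals $\bar z_mc_m$ plus a polynomial in $z_m$.

Put $\omega(w)=(w-r)/(1-rw)$. Under $\pi_r$, a function holomorphic near the closed disc has mean equal to its value at $r$. Hence $\mathbb E[\omega(w)w^j]=0$ for all $j\ge0$. On the circle,

$$\omega(w)\bar w=-r\bar w+\frac{1-r^2}{1-rw},$$

so $\mathbb E[\omega(w)\bar w]=1-r^2$. It follows that

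$$\mathbb E_z[\omega(z_m)F(z)]=(1-r^2)\,\mathbb E_zc_m(z).$$

The variables $\omega(z_m)$ are independent, with modulus one and mean zero, so they are orthonormal. Bessel's inequality gives $(1-r^2)^2X^2\le\mathbb E_z\|F(z)\|^2\le1$.

Applying Minkowski's inequality to (6) with both bounds,

$$\Big(\sum_{m\notin B}\|\Lambda^m\xi_{B\cup\{m\}}\|^2\Big)^{1/2}\le\int_0^1r\min\Big\{2\sqrt\ell,\frac1{1-r^2}\Big\}dr=\frac{1+\ln(2\sqrt\ell)}2\le\frac{\ln(30\ell)}4 .\qquad∎$$

### B Efficient implementation of the phases

Expand each run over its sequence of queried messages. The winning probability in Lemma 4 and the vector $\xi_B$ are then sums of at most $|\mathcal M|^{2q+\ell}$ terms of norm at most one. Each term is multiplied by a joint moment of the phases of at most $2q+\ell$ messages.

As in [9], we may therefore derive the phases from a $(2q+\ell)$-wise independent hash function without changing these quantities. In Construction 1, the seed is the description of this function together with the bits of $r$. Phases are computed from it reversibly and then uncomputed.

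A phase with density $\pi_r$ is $(r+w)/(1+rw)$ for a uniform phase $w$. A phase $\zeta_x$ is obtained by numerically inverting its explicit distribution function. The relevant moments are polynomials in $r$ of degree at most $2q+\ell$, so $r$ can be rounded down to a dyadic grid. With $\mathrm{poly}(\lambda,q,\ell,\log|\mathcal M|,\log T)$ bits of precision, every joint moment is accurate to within $2^{-\lambda}|\mathcal M|^{-(2q+\ell)}/(8T)$. Each winning probability then changes by at most $2^{-\lambda}$.
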